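\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{oss}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{On critical growth-fragmentation semigroups\\ and monotone flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider particles that split homogeneously and whose size $x$ increases at
speed $a_-x$ when $x<1$ and $a_+x$ when $x\geq1$, with $0<a_+<a_-$. Cavalli
(2018) determined exactly when the corresponding growth-fragmentation semigroup
has a Malthusian behaviour, and proved that the convergence is then
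exponentially fast. We give a short and self-contained proof of both directions
of this theorem. It rests on the fact that the underlying refracted L\'evy
process is a flow of increasing $1$-Lipschitz homeomorphisms of the line. No
fluctuation identity, renewal theorem, minorization condition or ergodic theorem
is used. The proof also gives convergence in total variation, at an explicit
rate.
\end{abstract}

\textit{Classification MSC:} 35Q92, 47D06, 45K05, 60G51, 60J25

\section{Introduction}

In a population of particles that grow continuously and break into smaller
pieces, the concentration $u_t(x)$ of particles of size $x>0$ obeys a
\textit{growth-fragmentation equation}. When the splitting mechanism is the same
at all scales, the equation reads
\[
\partial_tu_t(x)+\partial_x\big(c(x)u_t(x)\big)
=\int_0^1u_t\Big(\frac xs\Big)s^{-1}\rho(s)\,ds-Ku_t(x).
\]
Here $\rho\geq0$ is the \textit{fragmentation kernel},
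$K=\int_0^1s\rho(s)\,ds>0$ is the rate of splitting, and $c$ is the
\textit{growth rate}. Throughout the paper we suppose that
\begin{equation}\label{moment}
\int_0^1s^{-\epsilon_0}\rho(s)\,ds<\infty\quad\text{for some }\epsilon_0>0,
\end{equation}
and that
\begin{equation}\label{growth}
c(x)=\begin{cases}a_-x& x<1,\\ a_+x& x\geq1,\end{cases}
\qquad 0<a_+<a_-.
\end{equation}
With the notation $\langle\mu,f\rangle=\int f\,d\mu$, solutions are described by
$\langle u_t,f\rangle=\langle u_0,T_tf\rangle$, where $(T_t)_{t\geq0}$ is the
semigroup generated by the \textit{growth-fragmentation operator}
\[
\mathcal Af(x)=c(x)f'(x)+\int_0^1\big(f(sx)-sf(x)\big)\rho(s)\,ds .
\]
One speaks of \textit{Malthusian behaviour} if there are $\alpha\in\R$, a
positive function $h$ and a non-zero Radon measure $\nu$ such that
\begin{equation}\label{malthus}
\lim_{t\to\infty}e^{-\alpha t}T_tf(x)=h(x)\langle\nu,f\rangle
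\end{equation}
for all $x>0$ and all continuous $f$ with compact support in $(0,\infty)$.

Doumic and Escobedo \cite{DE} showed that \eqref{malthus} fails in the critical
case $a_+=a_-$. Cavalli \cite{Cav} found the precise condition under which two
different slopes restore it. That proof follows the Feynman--Kac approach of
Bertoin and Watson \cite{BW}. Fluctuation theory for L\'evy processes is used to
compute the Laplace transform of a weighted return time and to classify the
recurrence of a tilted process. Exponential convergence then comes from
Kendall's renewal theorem, and the converse from a theorem of Bertoin
\cite{Ber}.

Villemonais and Watson \cite{VW} later recovered Cavalli's threshold from a
general sufficient criterion, which combines irreducibility, Doeblin and
Lyapunov conditions with the theory of quasi-stationary distributions. Harris's
theorem, applied to growth-fragmentation equations in \cite{CGY}, is a
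sufficient criterion of the same kind. Recently Samanta and Watson \cite{SW}
studied a related problem on a half-line by means of $R$-theory and Lyapunov
functions.

The purpose of this work is to prove Cavalli's theorem without any of these
tools.

\begin{thm}[{\cite[Theorem 1.1]{Cav}}]\label{main}
Assume \eqref{moment} and \eqref{growth}, and set
\[
\lambda=\int_0^1(1-s)\rho(s)\,ds,\qquad m=-\int_0^1\log(s)\rho(s)\,ds .
\]
\begin{enumerate}
\item Suppose that
\begin{equation}\label{hyp}
a_+<m<a_-.
\end{equation}
Then there are a probability measure $\nu$ on $(0,\infty)$ and $\epsilon>0$ such
that
\[
e^{-\lambda t}T_tf(x)=\langle\nu,f\rangle+o(e^{-\epsilon t}),\qquad t\to\infty,
\]
for all $x>0$ and all continuous $f$ with compact support.
\item If \eqref{hyp} fails, then \eqref{malthus} holds for no choice of
$\alpha$, $h$ and $\nu$.
\end{enumerate}
\end{thm}

The proof gives the first part in a quantitative form. Let
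\[
\psi_\pm(q)=a_\pm q+\int_0^1(s^q-1)\rho(s)\,ds .
\]
By \eqref{moment}, these functions are finite and smooth near $0$, with
$\psi_\pm(0)=0$ and $\psi_\pm'(0)=a_\pm-m$. Under \eqref{hyp} we can therefore
choose $\theta_+,\theta_->0$ such that
\begin{equation}\label{kappa}
\kappa:=\min\{-\psi_+(\theta_+),\,-\psi_-(-\theta_-)\}>0 .
\end{equation}
For any such choice we shall find $C<\infty$ such that, for all $t\geq0$, $x>0$
and bounded Borel $f$,
\begin{equation}\label{rate}
\big|e^{-\lambda t}T_tf(x)-\langle\nu,f\rangle\big|
\leq C\,\norm{f}_\infty\max\{x^{\theta_+},x^{-\theta_-}\}\,e^{-\kappa t}.
\end{equation}
The formulas for $\nu$ in \cite[Section 4]{Cav} are separate results, which we
do not revisit.

Several ideas below come from earlier work, although no result of that work is
assumed. The Markov process that we use, and its relation to $T_t$, appear in
\cite{Cav}; it is a refracted L\'evy process in the sense of Kyprianou and
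Loeffen \cite{KL}. Inverting a monotone flow is the pathwise form, due to
Asmussen and Sigman \cite{AS}, of Siegmund's duality \cite{Sie}. On a half-line,
monotonicity was turned into explicit rates by Lund, Meyn and Tweedie \cite{LMT}
and by Sarantsev \cite{Sar}, and Cloez \cite{Clo} obtained Wasserstein bounds
for monotone jump-diffusions from an auxiliary process. The plan of estimating a
Wasserstein distance first and the total variation afterwards is found in
\cite{PR,LP,BCGMZ}. What we add is the test function of Lemma~\ref{contraction},
whose drift inequality for the inverse flow needs no exceptional compact set,
and the comparison \eqref{compare}, which replaces Bertoin's theorem.

Section~\ref{prelim} introduces the flow and explains the strategy.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{main}.
In Section~\ref{example} we compute $\kappa$ for power kernels.

\section{Preliminaries and general strategy}\label{prelim}

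We pass to the variable $y=\log x$, and from now on regard $T_t$, $f$, $h$ and
$\nu$ as objects on $\R$. Put $a(y)=a_-$ for $y<0$ and $a(y)=a_+$ for $y\geq0$,
and let
\[
\pi(z)=e^{-z}\rho(e^{-z})\mathbf 1_{\{z>0\}},\qquad
r=\int_\R\pi(z)\,dz=K+\lambda .
\]
Then $\mathcal Af=af'-Kf+\pi*f$ and $m=\int z\pi(z)\,dz$.

Let $(\phi_t)_{t\in\R}$ be the motion at velocity $a$. For $t\geq0$, the map
$\phi_t$ is continuous and piecewise affine, with slope $a_+/a_-$ on $(-a_-t,0)$
and slope $1$ elsewhere. The operator $\mathcal A$ is a bounded perturbation of
$af'-Kf$. Its semigroup, acting on bounded Borel functions, is thus the solution
of Duhamel's equation
\begin{equation}\label{duhamelT}
T_tf=e^{-Kt}f\circ\phi_t
+\int_0^te^{-K(t-s)}\,T_s\big(\pi*(f\circ\phi_{t-s})\big)\,ds .
\end{equation}
Iterating the equation shows that it has only one solution whose norm is locally
bounded in $t$.

Take a Poisson point process $\{(t_i,z_i)\}$ on $(0,\infty)^2$ with intensity
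$dt\,\pi(z)dz$, and let $S_t=\sum_{t_i\leq t}z_i$. Denote by $F_t(y)$ the
position at time $t$ of a particle that starts from $y$, moves at velocity $a$,
and jumps by $-z_i$ at each time $t_i$. All starting points use the same jumps.
This defines a Markov process with semigroup $P_tf(y)=\E f(F_t(y))$.

\begin{lem}\label{flow}
For every $t\geq0$ we have $T_t=e^{\lambda t}P_t$. Moreover, $F_t$ is an
increasing $1$-Lipschitz homeomorphism of $\R$, and
\begin{equation}\label{sandwich}
a_+t-S_t\leq F_t(y)-y\leq a_-t-S_t .
\end{equation}
\end{lem}

\begin{proof}
Decomposing at the last jump before time $t$ gives
\begin{equation}\label{duhamel}
P_tf=e^{-rt}f\circ\phi_t
+\int_0^te^{-r(t-s)}\,P_s\big(\pi*(f\circ\phi_{t-s})\big)\,ds .
\end{equation}
Since $r=K+\lambda$, the family $e^{\lambda t}P_t$ solves \eqref{duhamelT}. The
map $F_t$ is a finite composition of translations and of maps $\phi_s$ with
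$s\geq0$, each of which is an increasing $1$-Lipschitz homeomorphism. Finally,
\eqref{sandwich} holds because $a_+\leq a\leq a_-$.
\end{proof}

The strategy is as follows. Under \eqref{hyp} the flow is attracted to the
origin from both sides, so its inverse is repelled. A first moment estimate for
the inverse flow shows that two trajectories approach each other exponentially
fast (Lemma~\ref{contraction}), and \eqref{duhamel} transfers this to their laws
in total variation (Lemma~\ref{tv}). Conversely, for a $1$-Lipschitz monotone
flow, \eqref{malthus} forces the existence of an invariant probability measure,
whatever the value of $\alpha$ (Lemma~\ref{invariant}). When \eqref{hyp} fails,
this contradicts \eqref{sandwich} and the central limit theorem.

\section{Proof of Theorem 1.1}\label{sec:proof}

In the first two lemmas we assume \eqref{hyp}, fix $\theta_\pm$ and $\kappa$ as
in \eqref{kappa}, and use the integrable function
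\[
v(y)=\min\{e^{-\theta_+y},e^{\theta_-y}\}\leq1 .
\]

\begin{lem}\label{contraction}
For all $y\in\R$ and $t\geq0$,
\[
\E|F_t(y)-F_t(0)|\leq\norm{v}_1\,\frac{e^{-\kappa t}}{v(y)} .
\]
\end{lem}

\begin{proof}
To compute $F_t^{-1}(w)$, one starts from $w$ and undoes the motions and the
jumps in reverse order. The law of the Poisson points in $(0,t)\times(0,\infty)$
is invariant under $(s,z)\mapsto(t-s,z)$. Hence, for fixed $t$, the variable
$F_t^{-1}(w)$ has the law of $Z_t$, where $Z$ starts from $w$, moves at velocity
$-a$, and jumps by $+z_i$ at each time $t_i$. The generator of $Z$ is
\[
\mathcal Gg(w)=-a(w)g'(w)+\int_0^\infty\big(g(w+z)-g(w)\big)\pi(z)\,dz .
\]
For every $z$ we have $v(w+z)\leq e^{-\theta_+z}v(w)$ if $w>0$, and
$v(w+z)\leq e^{\theta_-z}v(w)$ if $w<0$. Therefore
\[
\mathcal Gv\leq\psi_+(\theta_+)\,v\ \text{ on }(0,\infty),\qquad
\mathcal Gv\leq\psi_-(-\theta_-)\,v\ \text{ on }(-\infty,0),
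\]
and so $\mathcal Gv\leq-\kappa v$ on $\R\setminus\{0\}$. The functions $v$ and
$v'$ are bounded, and $Z$ has finitely many jumps and zeros in $[0,t]$. The
chain rule between these times and the compensation formula for the jumps give
\[
e^{\kappa t}\,\E v(Z_t)
=v(w)+\E\int_0^te^{\kappa s}(\mathcal Gv+\kappa v)(Z_s)\,ds\leq v(w).
\]
If $w$ lies between $F_t(0)$ and $F_t(y)$, then $F_t^{-1}(w)$ lies between $0$
and $y$, so that $v(F_t^{-1}(w))\geq v(y)$. We conclude that
\[
v(y)\,\E|F_t(y)-F_t(0)|\leq\int_\R\E v\big(F_t^{-1}(w)\big)\,dw
\leq e^{-\kappa t}\norm{v}_1 .\qedhere
\]
\end{proof}

For a signed measure $\mu$, write
$\norm{\mu}=\sup_{|f|\leq1}|\langle\mu,f\rangle|$ for its total variation norm.

\begin{lem}\label{tv}
There is $C_1<\infty$ such that, for all $y\in\R$ and $t\geq0$,
\[
\norm{P_t(y,\cdot)-P_t(0,\cdot)}\leq C_1\frac{e^{-\kappa t}}{v(y)} .
\]
\end{lem}

\begin{proof}
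Since $\psi_+(\theta_+)>-r$, the number $\delta=r-\kappa$ is positive. Write
$\pi=\pi_1+\pi_2$, with $\pi_1\in C_c^1(\R)$ and $\norm{\pi_2}_1\leq\delta/2$.
Fix $y$ and $t_0>0$, and set
\[
\Delta_t=P_t(y,\cdot)-P_t(0,\cdot),\qquad
N=\sup_{t\leq t_0}e^{\kappa t}\norm{\Delta_t}<\infty .
\]
If $|g|\leq1$, then $\pi_1*g$ is Lipschitz with constant $\norm{\pi_1'}_1$, and
$|\pi_2*g|\leq\delta/2$. With $B=\norm{\pi_1'}_1\norm{v}_1$,
Lemma~\ref{contraction} thus yields
\[
|\langle\Delta_s,\pi*g\rangle|
\leq e^{-\kappa s}\Big(\frac{B}{v(y)}+\frac{\delta N}{2}\Big),\qquad s\leq t_0 .
\]
Insert this in \eqref{duhamel}, with $g=f\circ\phi_{t-s}$ and $|f|\leq1$. For
$t\leq t_0$ we get
\[
e^{\kappa t}\norm{\Delta_t}
\leq2+\Big(\frac{B}{v(y)}+\frac{\delta N}{2}\Big)\int_0^te^{-\delta(t-s)}ds
\leq2+\frac{B}{\delta v(y)}+\frac N2 .
\]
Hence $N\leq(4+2B/\delta)/v(y)$, and this bound does not depend on $t_0$.
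\end{proof}

The last lemma concerns the converse, so \eqref{hyp} is no longer assumed.

\begin{lem}\label{invariant}
If \eqref{malthus} holds, then $\nu$ is finite and $\nu P_t=\nu$ for all
$t\geq0$.
\end{lem}

\begin{proof}
Let $Q_t=e^{-\alpha t}T_t=e^{(\lambda-\alpha)t}P_t$. By assumption,
$Q_t(y,\cdot)$ converges vaguely to $h(y)\nu$. This limit is not zero and
$P_t(y,\cdot)$ is a probability measure, so $\alpha\leq\lambda$.

We begin with a standard application of Fatou's lemma. Vague convergence gives
$h(0)\langle\nu,g\rangle\leq\liminf_{s\to\infty}Q_sg(0)$ for every continuous
$g\geq0$. Take $g=Q_tf$ with $0\leq f\in C_c(\R)$; it is continuous because
$F_t$ is. As $Q_{s+t}f(0)\to h(0)\langle\nu,f\rangle$, we obtain
\begin{equation}\label{sub}
\langle\nu,P_tf\rangle\leq\langle\nu,Q_tf\rangle\leq\langle\nu,f\rangle .
\end{equation}
Choosing $f$ with $\langle\nu,f\rangle>0$ and letting $t\to\infty$ in the second
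inequality, we find that $\langle\nu,h\rangle\leq1$.

Next we bound $h$ from below. Fix $k>0$ with $\nu((-k,k))>0$, and let
$M(R)=\nu([-R,R])$. For $y\geq k$, Lemma~\ref{flow} gives
$F_t(k)\leq F_t(y)\leq F_t(k)+y-k$. Thus $|F_t(k)|<k$ implies $|F_t(y)|\leq|y|$,
and so
\begin{equation}\label{compare}
Q_t\big(y,[-|y|,|y|]\big)\geq Q_t\big(k,(-k,k)\big).
\end{equation}
For $y\leq-k$ the same holds with the starting point $-k$ on the right-hand
side. The interval on the left is compact and the one on the right is open, so
the inequality passes to the vague limit:
\[
h(y)M(|y|)\geq b:=\min\{h(k),h(-k)\}\,\nu((-k,k))>0,\qquad|y|\geq k .
\]
We now argue as in the Abel--Dini theorem on series. For $k\leq R<R'$,
\[
\int_{\{|y|>R\}}h\,d\nu\geq b\,\frac{M(R')-M(R)}{M(R')} .
\]
If $\nu$ were infinite, letting $R'\to\infty$ would show that the left-hand side
is at least $b$ for every $R\geq k$, which contradicts
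$\langle\nu,h\rangle\leq1$. So $\nu$ is finite. By \eqref{sub} we have
$\nu P_t\leq\nu$, and these two measures have the same mass. They are therefore
equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
1. Assume \eqref{hyp}. For $s\in[0,1]$ we have $-S_1\leq F_s(0)\leq a_-$ by
\eqref{sandwich}. The Markov property at time $s$ and Lemma~\ref{tv} give
\[
\norm{P_{t+s}(0,\cdot)-P_t(0,\cdot)}
\leq C_1e^{-\kappa t}\,\E\frac1{v(F_s(0))}
\leq C_1e^{-\kappa t}\big(e^{\theta_+a_-}+\E e^{\theta_-S_1}\big).
\]
The last expectation equals $\exp\{\psi_-(-\theta_-)+a_-\theta_-\}$ and is
finite. Summing over the times $t,t+1,t+2,\dots$, we see that $P_t(0,\cdot)$ is
Cauchy in total variation. Its limit $\nu$ is a probability measure, and
$\norm{P_t(0,\cdot)-\nu}\leq C_2e^{-\kappa t}$ for some $C_2<\infty$. Using
Lemma~\ref{tv} once more,
\[
\norm{P_t(y,\cdot)-\nu}\leq(C_1+C_2)\frac{e^{-\kappa t}}{v(y)} .
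\]
Since $P_t=e^{-\lambda t}T_t$, this is \eqref{rate}. The first part follows,
with any $\epsilon\in(0,\kappa)$.

\medskip
2. Assume \eqref{malthus}. By Lemma~\ref{invariant} we may normalise $\nu$ to be
an invariant probability measure. Let $\eta_0$ have law $\nu$ and be independent
of the jumps. Then $\eta_t=F_t(\eta_0)$ also has law $\nu$, whence
\begin{equation}\label{tight}
\p\big(|\eta_t-\eta_0|>\sqrt t\,\big)
\leq2\nu\big(\{y:|y|>\sqrt t/2\}\big)\longrightarrow0,\qquad t\to\infty.
\end{equation}
By the central limit theorem, $(mt-S_t)/\sqrt t$ converges in law to a centred
Gaussian variable with variance $\int z^2\pi(z)\,dz\in(0,\infty)$. By
\eqref{sandwich}, we have $\eta_t-\eta_0\geq mt-S_t$ if $a_+\geq m$, and
$\eta_t-\eta_0\leq mt-S_t$ if $a_-\leq m$. Either case contradicts
\eqref{tight}, so \eqref{hyp} holds.
\end{proof}

\begin{oss}
The supremum of the rates allowed by \eqref{kappa} is
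$\min\{-\inf\psi_+,-\inf\psi_-\}$. This equals $\lambda-q^*$, where $q^*$ is the
abscissa of convergence of the Laplace transform computed in
\cite[Lemma 3.2]{Cav}.
\end{oss}

\section{An example}\label{example}

Let $\rho(s)=s^{\gamma-1}$ with $\gamma\geq1$, as in \cite[Section 5]{Cav}. Then
$\lambda=1/(\gamma(\gamma+1))$, condition \eqref{hyp} becomes
$a_+<\gamma^{-2}<a_-$, and
\[
\psi_\pm(q)=a_\pm q+\frac1{q+\gamma}-\frac1\gamma,\qquad q>-\gamma .
\]
The minimum of $\psi_\pm$ is attained at $q=a_\pm^{-1/2}-\gamma$. Under
\eqref{hyp}, the estimate \eqref{rate} therefore holds with
$\theta_+=a_+^{-1/2}-\gamma$, $\theta_-=\gamma-a_-^{-1/2}$ and
\[
\kappa=\frac1\gamma\min\Big\{\big(1-\gamma\sqrt{a_+}\big)^2,\,
\big(\gamma\sqrt{a_-}-1\big)^2\Big\}.
\]

\end{document}
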